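\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Cr}{\operatorname{CR}}
\newcommand{\aCr}{\operatorname{CR^{\rm a}}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\codim}{codim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Improved Bounds for the Integer Carath\'eodory Rank\\ and its Asymptotic Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that the asymptotic integer Carath\'eodory rank of a rational pointed $n$-dimensional cone is at most $\lfloor 5n/4\rfloor$. The previous bound was $\lfloor 3n/2\rfloor$. The new bound is attained for $n=6$ and $n=7$, and it is attained for every $n$ unless all four-dimensional cones have the integer Carath\'eodory property. We also prove that the integer Carath\'eodory rank itself is at most $(2-\varepsilon)n$ for an absolute constant $\varepsilon>0$. This lowers the leading constant in Seb\H{o}'s bound $2n-2$ and disproves a conjecture of Gubeladze.

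\section{Introduction}

Throughout, a \emph{cone} is rational, polyhedral and pointed. Let $C\subset\R^n$ be an $n$-dimensional cone. The irreducible elements of the semigroup $S=C\cap\Z^n$ form a finite generating set $H=H(C)$, the \emph{Hilbert basis} of $C$. For $b\in S$, let $\sigma(b)$ be the least number of distinct elements of $H$ needed to write $b$ as a non-negative integer combination. The \emph{integer Carath\'eodory rank} is
\[
\Cr(C)=\max\{\sigma(b):b\in S\},
\]
and $C$ has the \emph{integer Carath\'eodory property} (ICP) if $\Cr(C)=n$.

Cook, Fonlupt and Schrijver \cite{CFS} proved $\Cr(C)\le 2n-1$. Seb\H{o} \cite{Sebo} improved this, for $n\ge2$, to
\begin{equation}\label{eq:sebo}
\Cr(C)\le 2n-2,
\end{equation}
and established the ICP for $n\le3$. The ICP fails in every dimension $n\ge6$, where there are cones with $\Cr(C)\ge\lfloor 7n/6\rfloor$ \cite{BGHMW}. Dimensions four and five are open; see \cite{Bruns,Kuhlmann}.

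The \emph{asymptotic integer Carath\'eodory rank} $\aCr(C)$ of Bruns and Gubeladze \cite{BG} is the least $k$ for which
\[
\lim_{\delta\to\infty}\frac{|\{b\in S:\sigma(b)\le k\}\cap[-\delta,\delta]^n|}{|S\cap[-\delta,\delta]^n|}=1 .
\]
We write $\aCr(n)$ for its maximum over all $n$-dimensional cones. Bruns and Gubeladze obtained $\aCr(n)\le 2n-3$ for $n\ge3$. Aliev, Henk, Hogan, Kuhlmann and Oertel \cite[Theorems 1 and 2]{AHHKO} proved
\begin{equation}\label{eq:known}
\lfloor 7n/6\rfloor\le\aCr(n)\le\lfloor 3n/2\rfloor .
\end{equation}
To our knowledge, \eqref{eq:sebo} and \eqref{eq:known} have not been improved for general cones. Sharper bounds are known in terms of subdeterminants \cite{AHHKO,Kuhlmann}. We address two questions.

\medskip\noindent
\emph{-- How large can $\aCr(C)$ be?}
Theorem~\ref{thm:main} lowers the upper bound in \eqref{eq:known} to $\lfloor 5n/4\rfloor$. Theorem~\ref{thm:sharp} ties the remaining gap to the open cases in dimensions four and five. The proof in \cite{AHHKO} rounds an optimal solution of a linear program. Ours triangulates the quotients of $C$ by its faces of small codimension and applies a parity argument in the spirit of Sperner's lemma. Covers of cones modulo two were introduced by Firla and Ziegler \cite{FZ}.

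\medskip\noindent
\emph{-- Is the factor $2$ in \eqref{eq:sebo} necessary?}
Gubeladze \cite[Conjecture 2.1]{Gubeladze} conjectured that it is, even for cones over normal polytopes. Theorem~\ref{thm:all} shows that it is not. The proof analyses the situation in which Seb\H{o}'s argument is nearly tight.

\medskip
We write $\lin X$ and $\pos X$ for the linear and the positive hull of $X$, and $F\lessdot G$ if $F$ is a facet of $G$. For a face $F$ of $C$ we put $L_F=\Z^n\cap\lin F$. The unit vectors are $e_1,e_2,\dots$, the all-ones vector is $\one$, and $\|\cdot\|$ is the Euclidean norm. The $i$th row of a matrix $D$ is $D_i$. We set $t^+=\max(t,0)$ and $\{t\}=t-\lfloor t\rfloor$, and apply these operations to vectors coordinatewise.

\section{Statement of results}

\begin{theorem}\label{thm:main}
Every $n$-dimensional cone $C$ satisfies
\[
\aCr(C)\le\left\lfloor\tfrac54 n\right\rfloor .
\]
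More precisely, the points $b\in S$ with $\sigma(b)>\lfloor 5n/4\rfloor$ lie on finitely many affine hyperplanes.
\end{theorem}

To discuss sharpness we use a variant of the binary covers of \cite{FZ}. A \emph{binary Hilbert system} of $C$ assigns to each face $G$ a collection $\beta_G$ of bases of $L_G$ contained in $H$. We require that $\beta_{\{0\}}=\{\emptyset\}$, and that for $G\ne\{0\}$ a set of $\dim G-1$ vectors lies in an odd number of members of $\beta_G$ if and only if it belongs to $\beta_{G'}$ for some $G'\lessdot G$.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(i)] $\aCr(6)=7$ and $\aCr(7)=8$.
\item[(ii)] If some four-dimensional cone fails the ICP, then $\aCr(n)=\lfloor 5n/4\rfloor$ for all $n$.
\item[(iii)] If every four-dimensional cone has a binary Hilbert system, then $\aCr(n)\le\lfloor 6n/5\rfloor$ for all $n$. If every five-dimensional cone has one as well, then $\aCr(n)=\lfloor 7n/6\rfloor$ for all $n$.
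\end{itemize}
\end{theorem}

Our last result concerns all integer points of the cone.

\begin{theorem}\label{thm:all}
There is an absolute constant $\varepsilon>0$ such that $\Cr(C)\le(2-\varepsilon)n$ for every $n$-dimensional cone $C$.
\end{theorem}

The Carath\'eodory rank of a normal $d$-polytope is the rank of the cone over it, so it is at most $(2-\varepsilon)(d+1)$. Hence its maximum, divided by $d$, does not tend to $2$, contrary to \cite[Conjecture 2.1]{Gubeladze}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}

We use the following theorem of Seb\H{o} \cite{Sebo}; see also \cite[Section 1]{Bruns}.

\begin{theorem}\label{thm:sebo}
Every cone of dimension at most three has a triangulation whose maximal cones are spanned by lattice bases contained in its Hilbert basis.
\end{theorem}

Such a triangulation gives a binary Hilbert system: let $\beta_G$ consist of the generating sets of the maximal cones of the induced triangulation of $G$. Both theorems will follow from the next lemma.

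\begin{lemma}\label{lem:cover}
Let $d\ge1$, and suppose that every cone of dimension at most $d$ has a binary Hilbert system. Then every point of an $n$-dimensional cone $C$ lies in $\pos T$ for some $T\subseteq H$ that contains a basis of $\Z^n$ and satisfies $|T|\le n+\lfloor n/(d+1)\rfloor$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

\emph{Quotients.} For a face $F$, let $C/F$ be the image of $C$ in $\R^n/\lin F$, with the lattice $\Z^n/L_F$. This is a pointed cone, and its faces are the images $G/F$ of the faces $G\supseteq F$. If $z\in\Z^n$ maps into $C/F$, then $z+f\in S$ for a suitable $f\in F\cap\Z^n$. Hence every element of the Hilbert basis of $C/F$ has a preimage in $H$. We fix one and call it the \emph{lift}. The lift of an element of $G/F$ lies in $C\cap\lin G=G$.

\emph{Chains.} Identify the subsets of $H$ with the monomials of the algebra $\F_2[x_h:h\in H]/(x_h^2:h\in H)$. On this algebra $\partial=\sum_h\partial/\partial x_h$ is a derivation. For each face $F$ of codimension at most $d$, choose a binary Hilbert system of $C/F$. For $G\supseteq F$, let $\beta_{F,G}$ be the sum of the lifts of the bases assigned to $G/F$. Then
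\[
\beta_{F,F}=1,\qquad \partial\beta_{F,G}=\sum_{F\subseteq G'\lessdot G}\beta_{F,G'} .
\]
For the same faces $F$, define recursively
\[
\omega_C=1,\qquad \omega_F=\sum_{G\supsetneq F}\beta_{F,G}\,\omega_G\quad(F\ne C).
\]
By induction on the codimension, every monomial of $\omega_F$ maps bijectively to a basis of $\Z^n/L_F$. We claim that
\begin{equation}\label{eq:omega}
\partial\omega_F=\sum_{G\gtrdot F}\omega_G .
\end{equation}
This is clear for $F=C$. If it holds for all faces properly containing $F$, then
\[
\partial\omega_F=\sum_{F\subseteq G'\lessdot G}\beta_{F,G'}\,\omega_G+\sum_{F\subsetneq G'\lessdot G}\beta_{F,G'}\,\omega_G ,
\]
where both sums run over pairs $(G',G)$. The terms with $G'\ne F$ cancel, which gives \eqref{eq:omega}.

\emph{Parity.} A \emph{cell} is a cone $F+\pos B$, where $1\le\codim F\le d$ and $B$ is a monomial of $\omega_F$. It is linearly isomorphic to $F\times\R_{\ge0}^{|B|}$. Its facets are therefore the cones $F'+\pos B$ with $F'\lessdot F$ and the cones $F+\pos(B\setminus\{u\})$ with $u\in B$.

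The union of the cones $\pos T$ allowed in the lemma is closed. It thus suffices to treat a point $b\in C$ that lies in no proper subspace spanned by elements of $H$. Suppose first that $b$ lies in a cell $F+\pos B$. Apply the induction hypothesis to the cone $F$, whose Hilbert basis is $H\cap F$, and add $B$ to the resulting set. This gives a suitable $T$.

Now suppose that $b$ lies in no cell. Fix $h\in H$ and consider the half-line $\ell=\{b-th:t\ge0\}$. By the choice of $b$, it lies in no facet hyperplane of $C$ or of a cell, and it misses all their faces of dimension at most $n-2$. It eventually leaves $C$, because $C$ is pointed. So $\ell$ meets exactly one facet of $C$, and it meets zero or two facets of each cell.

For a face $F$ and $B\subseteq H$, let $[F,B]\in\F_2$ be $1$ if $\ell$ meets $F+\pos B$, and $0$ otherwise. Extend this linearly in the second argument. Summing over the facets of all cells and using \eqref{eq:omega}, we obtain
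\begin{align*}
0&=\sum_{1\le\codim F\le d}\Bigl(\sum_{F'\lessdot F}[F',\omega_F]+\sum_{G\gtrdot F}[F,\omega_G]\Bigr)\\
&=\sum_{F\lessdot C}[F,1]+\sum_{\codim F=d}\ \sum_{F'\lessdot F}[F',\omega_F].
\end{align*}
The first sum in the last line is $1$. Hence there are faces $F'\lessdot F$ with $\codim F=d$, and a monomial $B$ of $\omega_F$, such that
\[
b\in F'+\pos(B\cup\{h\}).
\]
Let $u\in H$ be the lift of the generator of the ray $F/F'$. Then $B\cup\{u\}$ maps to a basis of $\Z^n/L_{F'}$. Apply the induction hypothesis to $F'$, which has dimension $n-d-1$, and add the at most $d+2$ elements of $B\cup\{h,u\}$. The resulting set $T$ contains a basis of $\Z^n$, we have $b\in\pos T$, and
\[
|T|\le(n-d-1)+\Bigl\lfloor\frac{n-d-1}{d+1}\Bigr\rfloor+d+2=n+\Bigl\lfloor\frac n{d+1}\Bigr\rfloor .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem~\ref{thm:sebo}, Lemma~\ref{lem:cover} applies with $d=3$. Let $T$ be one of the finitely many sets it provides. Since $T$ generates $\Z^n$, there is an integer $M$ such that every integer point of the zonotope $\sum_{t\in T}[0,1]t$ is an integer combination of $T$ with coefficients at least $-M$. Put $c=M\sum_{t\in T}t$. Every integer point of $c+\pos T$ is then a non-negative integer combination of $T$.

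Any other integer point $b$ of $\pos T$ satisfies $0\le f(b)<f(c)$ for one of the primitive integral linear forms $f$ that define the facets of $\pos T$. These points lie on finitely many affine hyperplanes. Such hyperplanes contain $O(\delta^{n-1})$ of the $\Theta(\delta^n)$ points of $S\cap[-\delta,\delta]^n$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Part (i) follows from Theorem~\ref{thm:main} and the lower bound in \eqref{eq:known}. For (iii), repeat the preceding proof with $d=4$ and $d=5$, and use the same lower bound.

For (ii) we argue as in the proof of \cite[Theorem 2]{AHHKO}. By \cite[Theorem 6.1 and Lemma 4.4]{BG}, the equality $\aCr(C)=\dim C$ implies the ICP, and $\aCr(C\times C')=\aCr(C)+\aCr(C')$. A four-dimensional cone without the ICP therefore has asymptotic rank at least $5$. The product of $\lfloor n/4\rfloor$ copies of it with an orthant of dimension $n\bmod 4$ has asymptotic rank at least $\lfloor 5n/4\rfloor$. \qed

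\section{Proof of Theorem \ref{thm:all}}

Suppose that the theorem is false. Then there is a sequence of cones $C$ and points $b\in S$ with $\sigma(b)\ge(2-o(1))n$, and $n\to\infty$ by \eqref{eq:sebo}. The symbols $o(\cdot)$ refer to this sequence and are uniform in all indices and vectors. We pass to subsequences freely. When an estimate holds for every fixed value of a parameter, a diagonal argument allows us to let the parameter tend slowly to its limit.

The plan is as follows. Seb\H{o}'s argument represents $b$ by $n$ basic vectors and fewer than $n$ further vectors. We show that, apart from a perturbation of small rank, most of the further vectors lie near vertices or edges of the basic simplex. This forces the lattice to be very fine in many directions. We then find a point $y\in S$ such that splitting off $2y$ from $b$ saves a linear number of generators.

A subspace is \emph{large} if its codimension is $o(n)$. We often use the following consequence of the singular value decomposition:
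\begin{equation}\label{eq:trim}
\parbox{0.85\textwidth}{A matrix with squared Frobenius norm $\Phi$ has operator norm at most $s$ on a subspace of codimension at most $\Phi/s^2$.}
\end{equation}

\subsection{The setting}

As in \cite{Sebo}, take an optimal basis of the linear program $\max\{\sum_hx_h:\sum_hx_hh=b,\ x\ge0\}$, where $h$ runs over $H$. Choose coordinates in which the basic vectors are $e_1,\dots,e_n$, and denote the lattice by $L\supseteq\Z^n$. Then $b\ge0$. By dual feasibility, the coordinate sum $\deg$ is at least $1$ on $H$. Hence $\sigma(y)\le\deg y$ for all $y\in S$.

Put $a=\lfloor b\rfloor$ and $\mu=\{b\}\in S$. Write $\mu=u_1+\dots+u_m$ with $u_j\in H$, and let $D$ be the matrix with columns $u_j$. We have $\sigma(b)\le|\{i:a_i\ge1\}|+m$ and $m\le\sum_j\deg u_j=\sum_i\mu_i<n$. Consequently,
\[
m=n-o(n),\qquad \sum_j(\deg u_j-1)=o(n),\qquad \sum_i(1-\mu_i)=o(n),
\]
and only $o(n)$ of the $a_i$ vanish.

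Let $I=\{i:a_i=1\}$. Among the $u_j$ and the $e_i$ with $i\in I$, choose a maximal subfamily whose sum has the form $2y$ with $y\in L$. Let $s$ be its size. The remaining members are independent in $L/2L$, so $m+|I|-s\le n$. Since $y\in S$ and $\deg y=s/2+o(n)$,
\[
\sigma(b)\le(n-|I|)+(m+|I|-s)+s/2+o(n).
\]
Thus $s=o(n)$, and so $|I|=o(n)$. Altogether, there is a set $R$ of $o(n)$ row indices such that
\[
a_i\ge2\quad\text{and}\quad\mu_i=1-o(1)\qquad(i\notin R).
\]

Let $\psi(t)=(\lfloor t\rfloor-1)^+$. Call $x\in\R^m_{\ge0}$ \emph{feasible} if $w=b-Dx\ge0$, and define its \emph{gain} by
\[
\Gamma(x)=\sum_j\psi(x_j)+\sum_i\bigl(\psi(w_i)-\psi(a_i)\bigr).
\]
Round the representation $b=Dx+w$ down, and bound the length of the remainder by its degree. This gives $\sigma(b)\le\deg b-\sum_j\psi(x_j)-\sum_i\psi(w_i)\le2n-\Gamma(x)$. Therefore
\begin{equation}\label{eq:gain}
\Gamma(x)\le o(n)\qquad\text{for every feasible }x .
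\end{equation}

\subsection{The structure of $D$}

\begin{lemma}\label{lem:bounded}
There are a large subspace $X\subseteq\R^m$ and an $n\times m$ matrix $\Theta$ such that
\begin{itemize}
\item[(i)] for $i\in R$, we have $\Theta_i=0$ and $D_i$ vanishes on $X$;
\item[(ii)] $\|\Theta_i\|_1\le1+o(1)$ for all $i$;
\item[(iii)] $\|(D-\Theta)\xi\|\le o(1)\|\xi\|$ for all $\xi\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $c\in(0,1/2)$. Let $P$ be the polytope of all $\xi$ with $\|\xi\|_\infty\le1$, $\|D\xi\|_\infty\le1+c$, and $D_i\xi=0$ for $i\in R$. Call row $i$ \emph{tight} at $\xi$ if $|D_i\xi|=1+c$, and let $\nu(\xi)$ be the number of tight rows.

For $\xi\in P$ and $x=(\one+\xi)/4$ we have $w=a+\frac34\mu-\frac14D\xi\ge a$. Moreover, $w_i\ge a_i+1$ whenever $D_i\xi=-(1+c)$. Applying \eqref{eq:gain} for $\xi$ and $-\xi$ gives $\nu(\xi)=o(n)$.

Let $\xi^*$ maximise the upper semicontinuous function $\nu(\xi)-c^2\|\xi\|^2$ on $P$. Comparison with $\xi=0$ shows that $\|\xi^*\|^2=o(n)$. Let $X$ consist of all $\zeta\perp\xi^*$ such that $\zeta_j=0$ whenever $|\xi^*_j|>c$, and $D_i\zeta=0$ whenever $i\in R$ or $i$ is tight at $\xi^*$. This subspace is large.

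Take $\zeta\in X$ with $\|\zeta\|_\infty\le1-c$ and $\|\zeta\|<1/c$. No new row becomes tight between $\xi^*$ and $\xi^*\pm\zeta$, since at the first such point the objective would have increased by at least $1-c^2\|\zeta\|^2>0$. Hence $\|D\zeta\|_\infty\le1+c$. By homogeneity,
\[
|D_i\zeta|\le(1+c)\max\bigl(\|\zeta\|_\infty/(1-c),\ c\|\zeta\|\bigr)\qquad(\zeta\in X).
\]
By the Hahn--Banach theorem, $D_i$ agrees on $X$ with a sum $\Theta_i+E_i$, where $\|\Theta_i\|_1\le(1+c)/(1-c)$ and $\|E_i\|\le c(1+c)$. For $i\in R$ we take both rows to be zero. Finally, let $c\to0$ slowly and apply \eqref{eq:trim} to $E$.
\end{proof}

The next lemma is a form of the rounding argument of Beck and Fiala \cite{BF}.

\begin{lemma}\label{lem:round}
Fix $M,c>0$ and $\eta\ge0$. Let $J$ be a set of column indices, and let $0<\beta\le s_j\le M$ for $j\in J$. Let $\Theta'$ satisfy $\|(\Theta-\Theta')e_j\|\le\eta$ for $j\in J$, and let $X'\subseteq X$ have codimension $k$ in $\R^m$. Then some $\xi\in X'$ supported on $J$ satisfies
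\[
\|(D-\Theta')\xi\|_\infty\le c,\qquad 0\le\beta+\xi_j\le s_j\quad(j\in J),
\]
with $\beta+\xi_j\in\{0,s_j\}$ for all but $k+\eta(1+M^2/c^2)|J|+o(n)$ indices $j\in J$.
\end{lemma}

\begin{proof}
By \eqref{eq:trim} and Lemma~\ref{lem:bounded}(iii), we have $\|(D-\Theta')\xi\|\le(\sqrt\eta+o(1))\|\xi\|$ on a subspace of $X'\cap\R^J$ of dimension at least $|J|-k-\eta|J|$. The displayed inequalities define a polytope in this subspace, and it contains $0$. Let $\xi$ be a vertex. The number of inequalities that are tight at $\xi$ is at least the dimension of the subspace. Since $\|\xi\|^2\le M^2|J|$, at most $\eta M^2|J|/c^2+o(n)$ of them come from rows of $D-\Theta'$.
\end{proof}

\begin{lemma}\label{lem:edges}
In Lemma~\ref{lem:bounded} we can choose $X$ and $\Theta$ so that each column $j$ of $\Theta$ is of one of the following types:
\begin{itemize}
\item[(a)] it is zero, and $\xi_j=0$ on $X$; there are $o(n)$ such columns;
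\item[(b)] it is a unit vector;
\item[(c)] it is $\alpha e_i+(1-\alpha)e_{i'}$ with $0<\alpha<1$ and $i\ne i'$, where $a_i,a_{i'}\to\infty$ uniformly.
\end{itemize}
Moreover, in all but $o(n)$ rows the entries sum to $1+o(1)$, and so do the two largest entries.
\end{lemma}

\begin{proof}
Start with $X$ and $\Theta$ from Lemma~\ref{lem:bounded}. The \emph{profile} of column $j$ consists of the number $\ell=\|\Theta e_j\|_1$ and the sequence $(\theta_l,A_l)_{l\ge1}$ of the pairs $(\Theta_{ij},a_i)$ with $i\notin R$. The pairs are sorted by decreasing $|\Theta_{ij}|$ and padded with $(0,\infty)$. Profiles lie in the compact metrisable space
\[
[0,\infty]\times\bigl([-2,2]\times\{2,3,\dots,\infty\}\bigr)^{\mathbb N}.
\]
We may assume that their empirical distribution converges weakly to a probability measure $\pi$. We have $\int\ell\,d\pi\le1$ by Lemma~\ref{lem:bounded}(ii), and $\sum_l|\theta_l|\le\ell$ on the support of $\pi$.

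\emph{Step 1.} Fix a profile in the support of $\pi$ with $\ell<\infty$. We claim that
\begin{equation}\label{eq:profile}
\sum_l\min\bigl(\lfloor t\theta_l^+\rfloor,A_l-1\bigr)\ge\psi(t)\qquad\text{for all $t>0$ such that $t\theta_l<A_l+1$ for every $l$.}
\end{equation}
Suppose that this fails for some $t$; then $t\ge2$. The $l$th largest entry of a column is at most its $\ell_1$-norm divided by $l$, and the floor function is right-continuous. So there are $\beta\in(0,1/10)$ and a neighbourhood of the profile in which every column $j$ satisfies $\|\Theta e_j\|_1\le\ell+1$ and
\begin{equation}\label{eq:robust}
t\Theta_{ij}^++5\beta\le a_i+1\quad(i\notin R),\qquad
\sum_{i\notin R}\min\bigl(\lfloor t\Theta_{ij}^++5\beta\rfloor,a_i-1\bigr)\le\psi(t)-1 .
\end{equation}
A positive proportion of the columns lies in this neighbourhood.

Fix a small $\eta>0$, and let $\Theta'$ arise from $\Theta$ by deleting the entries of absolute value less than $\eta^2/(\ell+1)$. This changes each of our columns by at most $\eta$ in Euclidean norm. These columns, and all rows, have boundedly many non-zero entries in $\Theta'$. So we can select a set $J$ of our columns, of size linear in $n$, whose supports in $\Theta'$ are pairwise disjoint.

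Apply Lemma~\ref{lem:round} with $s_j=t$, $c=\beta$ and $X'=\{\xi\in X:\sum_{j\in J}\xi_j=0\}$. Put $x=\beta\one+\xi$, so that $w=a+(1-\beta)\mu-D\xi$. If $\Theta'_{ij}\ne0$ for some $j\in J$, then $w_i>a_i+1-x_j\Theta_{ij}^+-5\beta$. In all other rows $w_i\ge a_i$. By \eqref{eq:robust}, $x$ is feasible. Together with the rows in its support, a column $j\in J$ contributes to $\Gamma(x)$ at least $1$ if $x_j=t$, at least $0$ if $x_j=0$, and at least $-t$ otherwise. The last case occurs $f\le\eta(1+t^2/\beta^2)|J|+o(n)$ times. As $\sum_{j\in J}x_j=\beta|J|$, we get
\[
\Gamma(x)\ge\beta|J|/t-(1+t)f .
\]
For small $\eta$ this contradicts \eqref{eq:gain}, which proves \eqref{eq:profile}.

\emph{Step 2.} We determine the profiles. If $A_l=\infty$ whenever $\theta_l>0$, then letting $t\to\infty$ in \eqref{eq:profile} gives $\sum_l\theta_l^+\ge1$. Otherwise, let $t^*=(A_k+1)/\theta_k$ be the least of the ratios $(A_l+1)/\theta_l$ with $\theta_l>0$. For $t$ slightly below $t^*$, \eqref{eq:profile} gives
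\[
t^*\theta_k-2+t\sum_{l\ne k}\theta_l^+\ge\psi(t)\ge t^*-2 .
\]
So again $\sum_l\theta_l^+\ge1$, and now equality forces $\theta_k=1$.

Since $\int\ell\,d\pi\le1$, it follows that $\pi$-almost every profile has $\theta\ge0$ and $\ell=\sum_l\theta_l=1$. Moreover, either $\theta_1=1$, or $A_l=\infty$ for all positive entries. In the latter case, \eqref{eq:profile} says that $\sum_l\{t\theta_l\}\le1$ for every integer $t\ge1$. Suppose that $\theta_3>0$. By Dirichlet's theorem, there is an integer $t\ge1$ such that $(t+1)\theta_l$ is within $\theta_3/4$ of an integer for $l=1,2,3$. Then $\sum_{l\le3}\{t\theta_l\}\ge\sum_{l\le3}(1-\theta_l-\theta_3/4)>1$, a contradiction. Hence $\theta_3=0$.

\emph{Step 3.} By Step 2, all but $o(n)$ columns are within $o(1)$, in the $\ell_1$-norm, of a column of type (b) or (c). In each of them, keep only the corresponding one or two entries and rescale these to sum $1$. Replace every other column $j$ by zero, and add the equation $\xi_j=0$ to the definition of $X$. The rescaling factors are $1+o(1)$, so properties (i) and (ii) persist. Property (iii) persists after a further application of \eqref{eq:trim}.

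The entries of $\Theta$ now add up to $n-o(n)$, so all but $o(n)$ row sums are $1+o(1)$. Let $g(s)=3s^2-2s^3$. For a probability vector $(p_l)$, the number $1-\sum_lg(p_l)$ is the probability that three independent samples are pairwise distinct. It is therefore at least the square of the mass outside the two largest entries. It vanishes for columns of types (b) and (c), so $\sum_{i,j}g(\Theta_{ij})=n-o(n)$. Evaluating this sum by rows proves the last assertion.
\end{proof}

\subsection{Fine directions of the lattice}

Fix $\tau=10^{-10}$ and $Q=10^{32}$. By Dirichlet's theorem, the open intervals $\{\alpha:|t\alpha-p|<2/Q\}$ with integers $0\le p\le t\le Q$, $t\ge1$, cover $[0,1]$. Hence there is a step function $\rho:[0,1]\to[0,1]$ with the following properties:
\begin{itemize}
\item $\rho(\alpha)$ is a fraction $p/t$ with $t\le Q$ and $|t\alpha-p|<2/Q$;
\item $\rho(1-\alpha)=1-\rho(\alpha)$, and $\rho=0$ on $[0,1/Q]$;
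\item no jump of $\rho$ is an atom of the distribution of $\theta_1$ or $\theta_2$ under $\pi$.
\end{itemize}
Let $\bar\Theta=(\rho(\Theta_{ij}))$, and let $K$ be the diagonal matrix whose $j$th entry is the least common denominator of column $j$ of $\bar\Theta$. Then $\bar\Theta K$ is integral, $1\le K_{jj}\le Q$, and $0\le\bar\Theta\le3\Theta$ entrywise.

Only $o(n)$ entries of $\Theta$ lie within $o(1)$ of a jump of $\rho$. By Lemma~\ref{lem:edges} and the symmetry of $\rho$, there is thus a set $I_0$ of $n-o(n)$ rows outside $R$ with
\begin{equation}\label{eq:rowsum}
\Theta_i\one=1+o(1)\quad\text{and}\quad\bar\Theta_i\one=1\qquad(i\in I_0).
\end{equation}
The $(i,j)$ entry of $(\Theta-\bar\Theta)K$ has absolute value at most $2\min(\Theta_{ij},1/Q)$. The absolute row sums of this matrix are therefore at most $2+o(1)$, and its absolute column sums are at most $4/Q$. Put $N=D-\bar\Theta$. Schur's test and Lemma~\ref{lem:bounded}(iii) give
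\begin{equation}\label{eq:small}
\|N\xi\|\le\bigl(\sqrt{8/Q}+o(1)\bigr)\|K^{-1}\xi\|\qquad(\xi\in X).
\end{equation}

We next approximate the vectors $N\xi$ by points of $S$. For this we need a reweighting result of Cohen, Lee, Musco, Musco, Peng and Sidford.

\begin{theorem}[{\cite[Lemma 1]{CLMMPS}}]\label{thm:reweight}
Let $A\in\R^{m\times k}$ and $\beta>0$. There is a diagonal matrix $W$ with entries in $[0,1]$, at most $k/\beta$ of whose diagonal entries differ from $1$, such that all diagonal entries of the orthogonal projection onto the column space of $WA$ are at most $\beta$.
\end{theorem}

\begin{lemma}\label{lem:lattice}
There are a large subspace $X_1\subseteq X$ and a vector $s^0\in\R^n$ with the following property. For each $\xi\in X_1$ there are $\theta\in\R^m_{\ge0}$, $r\in[0,1)^n$ and $\Delta\in\R^n$ such that $D\theta+r\in S$, $\|\theta\|_\infty=o(1)$, $r_i=0$ for $i\in R$, and
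\[
r\equiv s^0+N\xi+\Delta\pmod{\Z^n},\qquad\|\Delta\|^2\le5n/Q .
\]
\end{lemma}

\begin{proof}
Write $Y=K^{-1}X=\ker A^\top$ with $A\in\R^{m\times k}$ and $k=o(n)$. Choose $\beta=o(1)$ with $k/\beta=o(n)$, and take $W$ from Theorem~\ref{thm:reweight}. Let $X_1$ consist of the $\xi\in X$ with $\xi_j=0$ whenever $W_{jj}\ne1$.

Let $J=\{j:W_{jj}>0\}$, and give $\R^J$ the inner product $\langle x,x'\rangle=\sum_jx_jx'_j/W_{jj}^2$. Let $P$ be the orthogonal projection onto the orthogonal complement of $Y\cap\R^J$ for this inner product. The isometry $x\mapsto(x_j/W_{jj})_j$ carries this complement to the column space of $WA$. Hence $\langle Pe_j,e_j\rangle\le\beta/W_{jj}^2$. The positive definite form $q(x)=\langle Px+\beta x,x\rangle$ thus satisfies $q(e_j)\le2\beta/W_{jj}^2$.

Given $p\in\R^J$, let $z\in\Z^J$ minimise $q(z-p)$, and put
\[
v=\frac{P(z-p)+\beta(z-p)}{1+\beta}.
\]
Comparing $z$ with $z\pm e_j$, and using the definition of $P$, we find
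\begin{equation}\label{eq:voronoi}
\|v\|_\infty\le\beta,\qquad z-p-v=\frac{(z-p)-P(z-p)}{1+\beta}\in Y .
\end{equation}
Suppose that $p$ is supported on the indices with $W_{jj}=1$. Independent unbiased rounding of its coordinates shows that $q(z-p)\le\beta m/2$. Consequently $\|z-p-v\|^2\le\langle z-p,z-p\rangle\le m/2$.

Let $z^0,v^0$ belong to the point $p^0=2\beta\sum_{j\in J}e_j$. For $\xi\in X_1$, let $z,v$ belong to $p=K^{-1}\xi\in Y$. Set
\[
\theta=K(p^0+v^0+v),\qquad\zeta^0=K(z^0-p^0-v^0),\qquad\zeta=K(z-v).
\]
By \eqref{eq:voronoi}, $0\le\theta_j\le4Q\beta$ and $\zeta^0,\zeta\in X$. The vector $\theta+\zeta^0+\zeta$ is integral. Hence $r=\{D\zeta^0+D\zeta\}$ satisfies $D\theta+r\in C\cap L=S$, and $r_i=0$ for $i\in R$. Put $s^0=D\zeta^0$, which does not depend on $\xi$. Finally,
\[
D\zeta=N\xi+\bar\Theta Kz+\Delta,\qquad\text{where}\quad\Delta=N(\zeta-\xi)-\bar\Theta Kv .
\]
Here $\bar\Theta Kz$ is integral and $\|\bar\Theta Kv\|_\infty=o(1)$. By \eqref{eq:small}, $\|N(\zeta-\xi)\|^2\le(4/Q+o(1))n$.
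\end{proof}

\begin{lemma}\label{lem:sign}
There is a set $I_1\subseteq I_0$ of $n-o(n)$ rows such that the linear forms $N_i$ on $X_1$, $i\in I_1$, are non-zero, no two are negative multiples of each other, and their span has dimension at least $n/16$.
\end{lemma}

\begin{proof}
Let $I\subseteq I_0$, and let $X'\subseteq X$ have codimension $k$ in $\R^m$. We claim that some $\xi\in X'$ satisfies
\begin{equation}\label{eq:sign}
|\{i\in I:N_i\xi>0\}|\ge\tfrac35|I|-8k-o(n).
\end{equation}
Fix an integer $M\ge1$. Call column $j$ of $\Theta$ \emph{small} if it equals $e_i$ with $a_i\le2M$. By Lemmas~\ref{lem:bounded}(ii) and~\ref{lem:edges}, row $i$ then has no other non-zero entry. For such a column put $s_j=a_i+\frac12\ge\frac52$. For the other non-zero columns put $s_j=M$.

Add two equations to $X'$. The first says that the $\xi_j$ sum to zero over the small columns whose row lies in $I$. The second says the same for the non-zero columns that are not small. Apply Lemma~\ref{lem:round} to the set of non-zero columns, with $\beta=1$, $\Theta'=\Theta$, $\eta=0$ and $c=1/4$. For $x=\one+\xi$ we obtain
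\[
w_i=a_i-D_i\xi\ge a_i+\Theta_i\one-\Theta_ix-\tfrac14 ,
\]
and $w_i=a_i$ for $i\in R$. The choice of the $s_j$ makes $x$ feasible. For $i\notin R$, the term of $\Gamma(x)$ belonging to row $i$ is at least $-\Theta_ix-2$.

Call a non-zero column $j$ \emph{irregular} unless $x_j=0$, or $j$ is small and $x_j=s_j$. By the second equation, there are $f\le k+n/M+o(n)$ irregular columns. Call row $i$ \emph{idle} if $\Theta_ix=0$. The contributions to $\Gamma(x)$ are as follows.
\begin{itemize}
\item Since $\psi(x_j)\ge x_j-2$, the irregular columns and the at most $2f$ rows in their supports contribute at least $-6f$.
\item A small column with $x_j=s_j$ and its row together contribute at least $0$.
\item The idle rows outside $I_0$ contribute at least $-o(n)$.
\item An idle row $i\in I_0$ has $w_i\ge a_i$ and $N_i\xi=D_i\xi+1$, by \eqref{eq:rowsum}. It contributes at least $0$, and at least $1$ if $N_i\xi\le0$.
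\end{itemize}
By \eqref{eq:gain}, at most $6f+o(n)$ idle rows of $I_0$ have $N_i\xi\le0$. By the first equation, at most $\frac25|I|+2f$ rows of $I$ are not idle. Letting $M\to\infty$ slowly proves \eqref{eq:sign}.

Taking $I=I_0$ and $X'=X_1\cap\ker N$ shows that $N$ has rank at least $\frac3{40}n-o(n)$ on $X_1$. Next, take a maximal family of disjoint pairs $\{i,i'\}\subseteq I_0$ such that $N_i$ and $N_{i'}$ are never both positive on $X_1$. Let $I$ be its union. With $X'=X_1$, \eqref{eq:sign} gives $\frac12|I|\ge\frac35|I|-o(n)$, so $|I|=o(n)$. The set $I_1=I_0\setminus I$ has the required properties.
\end{proof}

Let $\phi$ be the $1$-periodic function with $\phi(s)=s$ on $[-\frac12,\frac12)$. Put $\phi_\tau(s)=-1$ if $s$ has distance less than $\tau$ from $\frac12\Z$, and $\phi_\tau(s)=\phi(s)$ otherwise. The mean of $\phi_\tau$ is $-4\tau$.

\begin{lemma}\label{lem:torus}
Some $\xi\in X_1$ satisfies $\sum_{i\in I_1}\phi_\tau(s^0_i+N_i\xi)\ge20\tau n$.
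\end{lemma}

\begin{proof}
Partition the forms $N_i$, $i\in I_1$, into classes of positive multiples. Choose a basis of their span in which each element is the largest member of its class. The values of the basis forms can be prescribed arbitrarily on $X_1$; we use them as coordinates. Fewer than $n/32$ classes have more than $32$ members. So at least $n/32$ coordinates belong to classes with at most $32$ members. Call these coordinates \emph{good}.

The class of a good coordinate $s$ consists of forms $\gamma_is$ with $0<\gamma_i\le1$ and $\max_i\gamma_i=1$. The function $\Phi(s)=\sum_i\phi(s_i^0+\gamma_is)$, summed over this class, has mean zero over long intervals. Its jumps have density at most $32$, and between them it is linear with slope at least $1$. On an interval of length $\lambda$ without jumps, $\int|\Phi|\ge\lambda^2/4$. By convexity, $|\Phi|$ has mean at least $1/128$, and so $\Phi^+$ has mean at least $1/256$. Replacing $\phi$ by $\phi_\tau$ changes $\Phi$ by at most $32\cdot\frac32\cdot4\tau$ in the mean. Hence some value $s^*$ satisfies $\sum_i\phi_\tau(s_i^0+\gamma_is^*)\ge1/300$.

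Fix each good coordinate at its value $s^*$ with probability $\kappa=1/20000$, independently. Choose all remaining coordinates independently and uniformly from $[0,\Omega]$, and let $\Omega\to\infty$. A form that involves a coordinate which is not fixed becomes equidistributed modulo $1$, so its term has expectation tending to $-4\tau$. A form outside the classes of the basis involves at least two coordinates, by Lemma~\ref{lem:sign}. All of them are fixed with probability at most $\kappa^2$. The limit of the expected sum is therefore at least
\[
\Bigl(\frac{\kappa}{32\cdot300}-\kappa^2-4\tau\Bigr)n>20\tau n .\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

Take $\xi$ from Lemma~\ref{lem:torus}, and $\theta,r,\Delta$ from Lemma~\ref{lem:lattice}. Put $y=D\theta+r\in S$ and $\beta=2\|\theta\|_\infty=o(1)$. Then
\[
b=2y+D(\beta\one-2\theta)+w,\qquad w=a+(1-\beta)\mu-2r .
\]
We have $w\ge0$, because $r_i=0$ for $i\in R$ and $a_i\ge2$ for $i\notin R$. Hence $b=2y+y'+\lfloor w\rfloor$, where $y'=D(\beta\one-2\theta)+\{w\}\in S$. Doubling $y$ requires no additional generators, so
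\[
\sigma(b)\le n+\deg y+\deg y'\le n+\sum_i\bigl(r_i+\{w_i\}\bigr)+o(n).
\]
Each term of the sum is at most $2$. Suppose that $i\notin R$ and that $r_i$ has distance at least $\tau/2$ from $\frac12\Z$. Since $(1-\beta)\mu_i$ tends to $1$ from below,
\[
r_i+\{w_i\}\le r_i+\{-2r_i\}=1-\phi(r_i).
\]
Thus every $i\in I_1$ with $|\Delta_i|\le\tau/2$ satisfies
\[
r_i+\{w_i\}\le1-\phi_\tau(s_i^0+N_i\xi)+\tau .
\]
At most $20n/(Q\tau^2)$ indices have $|\Delta_i|>\tau/2$, and for each of them this inequality fails by at most $3/2$. By Lemma~\ref{lem:torus},
\[
\sigma(b)\le\Bigl(2-20\tau+\tau+\frac{30}{Q\tau^2}+o(1)\Bigr)n\le(2-18\tau+o(1))n .
\]
This contradicts the choice of the sequence. \qed

\medskip\noindent
\textbf{Remark.} We have not determined the optimal constants. The supremum of $\aCr(n)/n$ lies between $7/6$ and $5/4$. By Theorem~\ref{thm:sharp}(ii), any upper bound below $5/4$ would prove the ICP in dimension four. We do not know whether the hypotheses of Theorem~\ref{thm:sharp}(iii) hold. The proof of Theorem~\ref{thm:all} uses compactness and gives no explicit value of $\varepsilon$. It remains open whether $\sigma(b)\le\lfloor5n/4\rfloor$, or even $\sigma(b)\le\lfloor3n/2\rfloor$, holds for every $b\in S$.

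\end{document}
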